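\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NN}{\mathcal{N}}

\title{Jeans instability for an inert mixture: a kinetic minimum principle valid at every Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The gravitational stability of an inert mixture of $n$ dilute gases is determined from the linearized Boltzmann equation, with no closure and for any collision time. The exact dispersion relation is written as a minimum principle. It follows that each wavenumber below $q_*=(4\pi G\sum_i\rho_{[i]}m_{[i]}/kT)^{1/2}$ carries exactly one growing mode, which does not oscillate, and that there is none above $q_*$. The Euler criterion therefore overestimates the Jeans mass, however frequent the collisions are. Optimal bounds on the growth rate, independent of the collision operator, are derived. For small Knudsen number $\mathrm{Kn}$, the Navier--Stokes rate is shown to have relative error $O(\mathrm{Kn}^{4/3})$ uniformly on the whole unstable band, and this exponent is sharp.
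\end{abstract}

\section{Introduction}

A uniform gas fragments under its own gravity on those scales where pressure cannot respond in a free-fall time \cite{Jeans}. For a fluid of density $\rho_0$ and sound speed $C_s$, a fluctuation proportional to $\exp(st+\ii qz)$ obeys
\begin{equation}
s^2+C_s^2q^2=\omega_J^2,\qquad \omega_J^2=4\pi G\rho_0 ,
\label{jeans}
\end{equation}
and so it grows when $q<\omega_J/C_s$. In a mixture there is more than one candidate for $C_s$. Let species $[i]$ have molecular mass $m_{[i]}$, equilibrium density $\rho_{[i]}=y_{[i]}\rho_0$ and isothermal sound speed $C_{[i]}=(kT/m_{[i]})^{1/2}$, and define
\begin{equation}
C^2=\sum_i y_{[i]}C_{[i]}^2,\qquad \frac1{C_*^2}=\sum_i\frac{y_{[i]}}{C_{[i]}^2},\qquad
q_E^2=\frac{\omega_J^2}{\frac53C^2},\qquad q_*^2=\frac{\omega_J^2}{C_*^2}.
\label{defs}
\end{equation}
Sandoval-Villalbazo and Sagaceta-Mej\'ia \cite{SS} closed the BGK equations of the mixture at Euler order and found Eq.~(\ref{jeans}) with $C_s^2=\frac53C^2$, that is, the threshold $q_E$. Isothermal fluids coupled only by gravity have the threshold $q_*$ \cite{GZ}. Since $C_*\le C$, one always has $q_E<q_*$.

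Dissipation is known to affect this comparison. In fluid models, heat transport replaces the adiabatic threshold by the isothermal one and produces a slowly growing mode \cite{KK,Thompson,Mendez}. Kinetic treatments have used a finite number of moments \cite{Kremer,KRT}, or one species with a model collision term, for which the collisionless threshold was found to persist \cite{Trigger,Ng}. The closest rigorous result for the Boltzmann operator is that of Esposito, Guo and Marra \cite{EGM}. They consider two species of equal mass with a repulsive force of finite range, and prove that a collisionless instability survives at every collision strength. Their continuation argument yields an eigenvalue with positive real part, but no expression for it.

The aim of this paper is to determine the whole unstable spectrum of a self-gravitating mixture, for any number of species, any masses and any Knudsen number. The threshold turns out to be $q_*$, as the works above would suggest. To the best of our knowledge, its proof for the Boltzmann mixture is new, and so are the minimum principle for the growth rate, the uniqueness of the growing mode, the optimal bounds and the uniform hydrodynamic estimate. Section 2 sets up the linearized equations and Section 3 derives the dispersion relation. Section 4 contains the stability criterion and the bounds (Results 1 and 2). Section 5 treats small Knudsen numbers and recovers the relation of Ref.~\cite{SS} as one of three regimes (Result 3). Section 6 discusses the consequences.

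\section{Linearized kinetic equations}

\subsection{Evolution of the perturbation}

The distribution functions satisfy
\begin{equation}
\frac{\partial f_{[i]}}{\partial t}+\vec v\cdot\nabla f_{[i]}-\nabla\varphi\cdot\frac{\partial f_{[i]}}{\partial\vec v}=J_{[i]}(f),\qquad
\nabla^2\varphi=4\pi G(\rho-\rho_0),
\label{boltz}
\end{equation}
where $J_{[i]}$ is the collision term and $i=1,\dots,n$. The mean density is subtracted in the usual way \cite{Kiessling}. Let $M_{[i]}(\vec v)$ be the normalized Maxwellian with variance $C_{[i]}^2$ in each direction, and let $p_{[i]}=\rho_{[i]}C_{[i]}^2$. For $q>0$ we put
\[
f_{[i]}=\frac{\rho_{[i]}}{m_{[i]}}M_{[i]}\left[1+h_{[i]}(\vec v,t)\exp(\ii qz)\right]
\]
and regard $h=(h_{[1]},\dots,h_{[n]})$ as an element of the Hilbert space $H$ with product
\begin{equation}
\ip gh=\sum_i p_{[i]}\int M_{[i]}\,\overline{g_{[i]}}\,h_{[i]}\,d\vec v .
\label{product}
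\end{equation}
From now on $v$ denotes the $z$ component of $\vec v$. Define $e_{[i]}=C_{[i]}^{-2}$ and $w=ve$. Then $\ip eh$ and $\ip wh$ are the perturbations of the mass and momentum densities, and
\begin{equation}
\|e\|^2=\rho_0/C_*^2,\qquad \|w\|^2=\rho_0,\qquad \|vw\|^2=3\rho_0C^2 .
\label{norms}
\end{equation}
Write the linearized collision term as $-Lh/\tau$, with $\tau>0$ a collision time. The Poisson equation gives $\delta\varphi=-4\pi G\ip eh/q^2$, and Eq.~(\ref{boltz}) becomes
\begin{equation}
\frac{\partial h}{\partial t}=Ah\equiv-Bh+\frac{4\pi\ii G}{q}\ip eh\,w,\qquad B=\ii qv+\frac L\tau .
\label{lin}
\end{equation}

\subsection{The collision operator}

Let $\NN$ be the space of collision invariants. It is spanned by the $n$ species indicators, the three components of $\vec v e$, and $|\vec v|^2e$. Let $P$ be the orthogonal projection on $\NN$. The words even and odd refer to $\vec v\to-\vec v$, and $\NN_+$ is the even part of $\NN$. Throughout the paper we assume:

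\begin{itemize}
\item[(A)] $L=\nu-K$, where $\nu$ is multiplication by functions $0\le\nu_{[i]}(|\vec v|)\le \mathrm{const}\,(1+|\vec v|)$ and $K$ is bounded. The operator $L$ is real, self-adjoint and non-negative, commutes with orthogonal transformations of $\vec v$, and vanishes on $\NN$.
\end{itemize}
Where it is stated, we also assume:
\begin{itemize}
\item[(B)] $L\ge1$ on $\NN^\perp$, and $(1+|\vec v|)L^{-1}r\in H$ for every polynomial $r\in\NN^\perp$.
\end{itemize}

For the Boltzmann operator of a mixture of hard spheres, or of hard or Maxwellian potentials with angular cutoff, it is known that $K$ is compact \cite{BGPS} and that $L$ is self-adjoint and non-negative, with kernel $\NN$ and a spectral gap (Theorem 2.1 and Section 3 of Ref.~\cite{BD}). So (A) holds, and $\tau$ can be chosen to make the gap equal to one. For hard spheres $\nu$ is comparable to $1+|\vec v|$, and (B) follows from $\nu L^{-1}r=r+KL^{-1}r$. The BGK model of Ref.~\cite{SS} has $L=1-P$ and satisfies (A) and (B). The collisionless case $L=0$ satisfies (A).

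On the domain $\mathcal D=\{h\in H:\ \nu h,\,vh\in H\}$, the operator $B$ is a bounded perturbation of multiplication by $\ii qv+\nu/\tau$, and $\mathrm{Re}\ip h{Bh}\ge0$. Hence $-B$ generates a contraction semigroup, and $R=(s+B)^{-1}$ is analytic for $\mathrm{Re}\,s>0$.

\section{Dispersion relation}

The derivation uses two classical ideas. One is the separation of even and odd parts in velocity \cite{Antonov,Cercignani}. The other is the use of a functional that depends on the growth rate itself, as in the viscous Rayleigh--Taylor problem \cite{GT}.

\subsection{Elimination of the even part}

Let $\mathrm{Re}\,s>0$ and $u=Rw$. The gravitational term in Eq.~(\ref{lin}) has rank one, so
\begin{equation}
(s-A)^{-1}h=Rh+\frac{4\pi\ii G}{q}\,\frac{\ip e{Rh}}{D(s)}\,u,\qquad D(s)=1-\frac{4\pi\ii G}{q}\ip eu .
\label{resolvent}
\end{equation}
The spectrum of $A$ in the right half plane thus consists of the zeros of $D$. Each zero is an eigenvalue with eigenfunction $u$. At a simple zero the residue of Eq.~(\ref{resolvent}) has rank one, and the eigenvalue is algebraically simple.

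Write $u=s\xi_0-\ii qg$, with $\xi_0$ odd and $g$ even. The even and odd parts of $(s+B)u=w$ are
\begin{equation}
g=Sv\xi_0,\qquad \Big(s^2+\frac s\tau L\Big)\xi_0+q^2vg=w,\qquad\text{where}\quad S=s\tau(s\tau+L)^{-1}.
\label{parity}
\end{equation}
Introduce the form
\begin{equation}
Q(\xi',\xi)=s^2\ip{\xi'}\xi+\frac s\tau\ip{\xi'}{L\xi}+q^2\ip{v\xi'}{Sv\xi},\qquad Q(\xi)=Q(\xi,\xi).
\label{Q}
\end{equation}
Since $Le=0$, we have $\ip eg=\ip e{v\xi_0}=\ip w{\xi_0}$. Therefore
\begin{equation}
Q(\xi,\xi_0)=\ip\xi w\quad\text{for all odd }\xi\in\mathcal D,\qquad D(s)=1-4\pi G\ip w{\xi_0}.
\label{weak}
\end{equation}

If $D(s)=0$, then $Q(\xi_0)=1/4\pi G$ is real. On the other hand, the spectral theorem for $L$ gives
\[
\mathrm{Im}\,Q(\xi_0)=\mathrm{Im}\,s\,\Big[2\,\mathrm{Re}\,s\,\|\xi_0\|^2+\frac1\tau\ip{\xi_0}{L\xi_0}+q^2\ip{v\xi_0}{\tau L|s\tau+L|^{-2}v\xi_0}\Big],
\]
and the bracket is positive. Hence every unstable eigenvalue is real.

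\subsection{Minimum principle}

For real $s>0$ the form $Q$ is a scalar product. By Eq.~(\ref{weak}) and the Cauchy--Schwarz inequality, $|\ip w\xi|^2\le Q(\xi)\ip w{\xi_0}$ for odd $\xi\in\mathcal D$, with equality only for multiples of $\xi_0$. So $Q$ has a unique minimizer under the constraint $\ip w\xi=\rho_0$, and the minimum is $\rho_0^2/\ip w{\xi_0}$. By uniqueness, the minimizer is real and invariant under rotations about the $z$ axis.

Call $\eta\in\mathcal D$ \textit{admissible} if it is real, odd, invariant under these rotations and orthogonal to $w$. Such an $\eta$ is orthogonal to all of $\NN$. Setting $\xi=w+\eta$, we define
\begin{equation}
W(s,q)=s^2+\frac1{\rho_0}\min_{\eta\ \mathrm{admissible}}\Big[s^2\|\eta\|^2+\frac s\tau\ip\eta{L\eta}+q^2\ip{v(w+\eta)}{Sv(w+\eta)}\Big].
\label{W}
\end{equation}
Then $W=\rho_0/\ip w{\xi_0}$ and $D=1-\omega_J^2/W$. The exact \textit{dispersion relation} for growing modes is
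\begin{equation}
W(s,q)=\omega_J^2 .
\label{disp}
\end{equation}

\section{Jeans stability criterion and growth rate}

\subsection{The critical wavenumber}

The operator $S$ is non-decreasing in $s$ and satisfies $P\le S\le1$. Every term in the bracket of Eq.~(\ref{W}) is therefore non-decreasing in $s$. As $W$ is analytic in $s$,
\begin{equation}
\partial W/\partial s\ge2s>0 .
\label{mono}
\end{equation}
Moreover $\ip{v\xi}{Sv\xi}\ge\ip e{v\xi}^2/\|e\|^2=\rho_0C_*^2$ for $\xi=w+\eta$. This shows that $W$ is strictly increasing in $q$. Together with the trial function $\eta=0$, it also gives
\begin{equation}
s^2+C_*^2q^2\le W(s,q)\le s^2+3C^2q^2 .
\label{simple}
\end{equation}

The lower bound is attained as $s\to0$. To see this, take the bounded trial function $\xi_\epsilon=c_\epsilon\,ve/(v^2+\epsilon^2)$, with $c_\epsilon$ fixed by $\ip w{\xi_\epsilon}=\rho_0$. For each $\epsilon>0$,
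\[
\limsup_{s\to0}W(s,q)\le q^2\|v\xi_\epsilon\|^2/\rho_0 .
\]
By dominated convergence, $c_\epsilon\to C_*^2$ and $v\xi_\epsilon\to C_*^2e$ in $H$ as $\epsilon\to0$. Using Eq.~(\ref{norms}),
\begin{equation}
W(0^+,q)=C_*^2q^2 .
\label{static}
\end{equation}
Thus $W$ increases strictly from $C_*^2q^2$ to infinity. Equation (\ref{disp}) has a positive root exactly when $q<q_*$, and by Eq.~(\ref{mono}) the root is unique and simple. This proves the criterion.

\begin{result}
Assume {\rm(A)} and let $\tau>0$. For $q\ge q_*$, the operator $A$ has no spectrum in $\mathrm{Re}\,s>0$. For $0<q<q_*$, its spectrum there is a single real, algebraically simple eigenvalue $\sigma(q)$, the root of Eq.~{\rm(\ref{disp})}. The rate $\sigma(q)$ decreases strictly from $\omega_J$ to $0$, and
\[
\omega_J^2-3C^2q^2\le\sigma^2\le\omega_J^2-C_*^2q^2 .
\]
\end{result}

\subsection{The growing mode}

General initial data are controlled by the free energy $F(h)=\ip h{Eh}$, where $Eh=h-4\pi Gq^{-2}\ip eh\,e$. The operator $E$ has the eigenvalue $1-q_*^2/q^2$ along $e$ and is the identity on $e^\perp$. Since $A=-BE$,
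\begin{equation}
\frac{dF}{dt}=-\frac2\tau\ip h{Lh}\le0 .
\label{free}
\end{equation}
For $q>q_*$ this gives $\|h(t)\|^2\le(1-q_*^2/q^2)^{-1}\|h(0)\|^2$ for all $t\ge0$.

For $q<q_*$, if (B) holds, every solution is a multiple of $u\exp(\sigma t)$ plus a bounded remainder. Indeed, $Lu=0$ would imply $u=w/(\sigma+\ii qv)$, which is not in $\NN$. Hence Eq.~(\ref{free}) gives $F(\bar u)=F(u)=-\ip u{Lu}/\sigma\tau<0$. The hyperplane $X=\{h:\ip{\bar u}{Eh}=0\}$ is invariant, because the adjoint of $B$ is its complex conjugate and so $\ip{\bar u}{EAh}=\sigma\ip{\bar u}{Eh}$. The form $F$ is non-degenerate with one negative direction, so it is positive definite on $X$. It is coercive there, since it differs from $\|h\|^2$ by a term of rank one. Thus $u\notin X$, and solutions in $X$ are bounded by Eq.~(\ref{free}).

The minimum principle also gives the composition of the mode. Let $\xi$ be the minimizer at $s=\sigma$. By Eq.~(\ref{parity}), the eigenfunction normalized by $\ip eh=\rho_0$ is $h=Sv\xi+\ii\sigma\xi/q$. Since $S^2\le S$, we have $q^2\|h\|^2\le Q(\xi)=\rho_0\omega_J^2$. Subtracting the component of $h$ along $e$,
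\begin{equation}
\|h-C_*^2e\|^2\le\rho_0C_*^2\left(q_*^2/q^2-1\right).
\label{segr}
\end{equation}
As $q\to q_*$ the contrasts $\delta\rho_{[i]}/\rho_{[i]}$ therefore become proportional to $m_{[i]}$, uniformly in $\tau$. The mode concentrates the heavy species. In the growing mode of the Euler equations all these contrasts are equal.

\subsection{Optimal bounds}

In Eq.~(\ref{W}), the action of $L$ on odd functions enters only through $\ip\eta{L\eta}$, and its action on even functions only through $S$, which decreases when $L$ increases. Faster relaxation of the odd moments (diffusion and heat fluxes) can therefore only lower $\sigma$. Faster relaxation of the even moments (stresses) can only raise it. We now compute the two extremes.

Dropping $\ip\eta{L\eta}$ and replacing $S$ by $P$ gives
\[
W\ge W_0\equiv\frac1{\rho_0}\min_{\xi=w+\eta}\left[s^2\|\xi\|^2+q^2\|Pv\xi\|^2\right].
\]
Let $g\in\NN_+$ solve $P(s^2+q^2v^2)g=e$. Then $(s^2+q^2vPv)vg=w$. As in Section 3.2, the minimizer is a multiple of $vg$, and $\rho_0/W_0=\ip w{vg}$. Put $d_{[i]}=s^2+q^2C_{[i]}^2$ and $g_{[i]}=b_{[i]}+b_0\big(|\vec v|^2/2C_{[i]}^2-\frac32\big)$. Gaussian integration turns the equation for $g$ into
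\[
d_{[i]}b_{[i]}+q^2C_{[i]}^2b_0=C_{[i]}^{-2},\qquad
\sum_ip_{[i]}\Big[q^2C_{[i]}^2b_{[i]}+\big(\tfrac32s^2+\tfrac72q^2C_{[i]}^2\big)b_0\Big]=0,
\]
and gives $\ip w{vg}=\sum_ip_{[i]}(b_{[i]}+b_0)$. Solving this system,
\begin{equation}
\frac{\rho_0}{W_0}=\sum_i\frac{\rho_{[i]}}{d_{[i]}}
-\frac{s^2q^2\big(\sum_ip_{[i]}/d_{[i]}\big)^2}{\sum_ip_{[i]}\big(\frac32s^2+\frac72q^2C_{[i]}^2-q^4C_{[i]}^4/d_{[i]}\big)} .
\label{W0}
\end{equation}
The function $W_0-s^2$ is non-decreasing in $s$, and $s^2+C_*^2q^2\le W_0\le W$. So for $q<q_*$ the equation $W_0=\omega_J^2$ has a unique positive root $\sigma_+$, and $\sigma\le\sigma_+$.

To test these bounds, let $L/\tau$ act as a constant $\nu_+$ on the even part of $\NN^\perp$ and as a constant $\nu_-$ on the odd part. If $\nu_+\to\infty$ and $\nu_-\to0$, inserting the minimizer of $W_0$ in Eq.~(\ref{W}) shows that $W\to W_0$. For the opposite limit, use $S\ge s/(s+\nu_+)$ on even functions and $\|v(w+\eta)\|^2\ge3\rho_0C^2-2\|v^2w\|\|\eta\|$. Minimizing over $\|\eta\|$ gives
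\[
W\ge s^2+\frac{3C^2q^2s}{s+\nu_+}-\frac{q^4\|v^2w\|^2}{\rho_0s\nu_-},
\]
so $W\to s^2+3C^2q^2$ as $\nu_+\to0$ and $\nu_-\to\infty$. Both limits are strictly increasing in $s$, and hence the roots converge.

\begin{result}
For $0<q<q_*$, every collision operator satisfying {\rm(A)} and every $\tau>0$,
\[
\sqrt{\max(0,\ \omega_J^2-3C^2q^2)}\ \le\ \sigma(q)\ \le\ \sigma_+(q),
\]
where $\sigma_+$ is the positive root of the algebraic equation $W_0=\omega_J^2$ defined by Eq.~{\rm(\ref{W0})}. At each $q$, these bounds are the infimum and the supremum of $\sigma(q)$ over the class {\rm(A)}.
\end{result}

Keeping only the first sum in Eq.~(\ref{W0}) gives the dispersion relation of Ref.~\cite{GZ} for isothermal fluids coupled by gravity alone. That model has the right threshold, but it always overestimates the kinetic growth rate.

\section{Navier--Stokes and Euler regimes}

In this section (A) and (B) are assumed, $L$ is fixed, and the Knudsen number $\mathrm{Kn}=\omega_J\tau$ is small. Eigenvalue expansions for the Boltzmann equation without gravity go back to Ellis and Pinsky \cite{EP}. Here the order of magnitude of $\sigma$ changes at $q_E$, and $\sigma$ vanishes at $q_*$. To obtain a uniform estimate we compare two minimum problems directly.

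\subsection{The Navier--Stokes dispersion relation}

Define
\[
a=Pvw=\tfrac13|\vec v|^2e,\qquad \chi=L^{-1}(1-P)vw,\qquad \beta=\ip\chi{L\chi},\qquad \Lambda=PvL^{-1}(1-P)v\ \text{ on }\NN_+ .
\]
The shear viscosity is $3\beta\tau/4$. The symmetric non-negative matrix $\tau\Lambda$ describes heat conduction, diffusion and the Soret and Dufour effects. For $g\in\NN_+$, one has $vg\in\NN$ only if $g$ is a multiple of $e$, so $e$ spans the kernel of $\Lambda$. Let $\lambda_1,\dots,\lambda_n>0$ be the other eigenvalues, with real orthonormal eigenvectors $g_j$, and let $\alpha_j=\ip{g_j}a^2/\rho_0$. From $\ip ea=\rho_0$ and $\|a\|^2=\frac53\rho_0C^2$ we get the sum rule
\begin{equation}
\sum_j\alpha_j=\tfrac53C^2-C_*^2>0 .
\label{sumrule}
\end{equation}

The first-order Chapman--Enskog closure is $h=\gamma+Uw-\ii q\tau L^{-1}(1-P)v(\gamma+Uw)$, where $\gamma\in\NN_+$ and $U$ is the velocity of the center of mass. The projection of Eq.~(\ref{lin}) on $\NN$ then gives the balance equations
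\[
(s+\tau q^2\Lambda)\gamma+\ii qUa=0,\qquad (\rho_0s+\beta\tau q^2)U+\ii q\ip a\gamma=\frac{\ii\omega_J^2}q\ip e\gamma .
\]
Eliminating $\gamma$ yields $W_{NS}=\omega_J^2$, where
\begin{equation}
W_{NS}(s,q)=s^2+\frac{\beta\tau q^2}{\rho_0}s+q^2\Big[C_*^2+\sum_{j=1}^n\frac{\alpha_js}{s+\tau\lambda_jq^2}\Big].
\label{NS}
\end{equation}
This function increases from $C_*^2q^2$ to infinity, so there is one positive root $\sigma_{NS}(q)$ for each $q<q_*$.

The function $\rho_0W_{NS}$ is also the minimum over admissible $\eta$ of
\[
Q_{NS}(\eta)=\rho_0s^2+\beta\tau q^2s+\frac s\tau\ip\eta{L\eta}+q^2\|a+Pv\eta\|^2 .
\]
Indeed, the stationarity condition $(s/\tau)L\eta+q^2(1-P)v(a+Pv\eta)=0$ is solved by
\begin{equation}
\eta_0=-\frac{\tau q^2}sL^{-1}(1-P)v\hat g,\qquad \hat g=a+Pv\eta_0=\Big(1+\frac{\tau q^2}s\Lambda\Big)^{-1}a .
\label{eta0}
\end{equation}
This $\eta_0$ is admissible by (B), and the last two terms of $Q_{NS}(\eta_0)$ add up to $q^2\ip a{\hat g}$, in agreement with Eq.~(\ref{NS}).

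\subsection{Comparison with the kinetic growth rate}

In this subsection we use units with $\omega_J=q_*=\rho_0=1$, and take $s>0$, $0<q<1$ and $\tau\le1$. The letter $c$ denotes positive constants independent of $s$, $q$ and $\tau$. Put
\begin{equation}
\Theta=\frac s\tau\ip{\eta_0}{L\eta_0}=\sum_j\frac{\alpha_j\lambda_j\tau q^4s}{(s+\tau\lambda_jq^2)^2},\qquad
Z=s\frac{\partial W_{NS}}{\partial s}=2s^2+\beta\tau q^2s+\Theta .
\label{Z}
\end{equation}
We have
\begin{equation}
\|\eta_0\|^2\le\tau\Theta/s,\qquad \|\eta_0\|\le c\,\tau q^2/s,\qquad \|v\eta_0\|\le c\|\eta_0\| .
\label{etabounds}
\end{equation}
The first inequality follows from the gap of $L$ and the second from $\|\hat g\|\le\|a\|$. The third holds because $\eta_0$ lies in a fixed finite-dimensional subspace of $\mathcal D$.

For admissible $\eta$, let $r=(1-P)v(w+\eta)=L\chi+(1-P)v\eta$. Then
\[
Q(w+\eta)-Q_{NS}(\eta)=s^2\|\eta\|^2+s\tau q^2\left[\ip r{(s\tau+L)^{-1}r}-\beta\right].
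\]
The scalar product on the right is at least $2\ip\chi r-\ip\chi{(s\tau+L)\chi}$ and at most $\ip r{L^{-1}r}$. With the notation $\Gamma(\eta)=s^2\|\eta\|^2+2s\tau q^2\ip{v\chi}\eta$, these two bounds give
\begin{equation}
-s^2\tau^2q^2\|\chi\|^2\le Q(w+\eta)-Q_{NS}(\eta)-\Gamma(\eta)\le s\tau q^2\|v\eta\|^2 .
\label{sandwich}
\end{equation}
Taking $\eta=\eta_0$ yields $W\le W_{NS}+\Gamma(\eta_0)+c\tau^2\Theta$. For a lower bound, write $\eta=\eta_0+\zeta$ and complete the square:
\begin{align*}
Q_{NS}(\eta)+\Gamma(\eta)&\ge W_{NS}+\Gamma(\eta_0)+\frac s\tau\|\zeta\|^2+2\ip{s^2\eta_0+s\tau q^2v\chi}\zeta\\
&\ge W_{NS}+\Gamma(\eta_0)-c\,\tau^3q^4s .
\end{align*}
Combining these inequalities with Eqs.~(\ref{etabounds}) and (\ref{sandwich}),
\begin{equation}
|W-W_{NS}-\Gamma(\eta_0)|\le c\left(\tau^2\Theta+\tau^2s^2+\tau^3q^4s\right),\qquad
|\Gamma(\eta_0)|\le c\left(\tau^3q^4s\,\Theta\right)^{1/2}.
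\label{remainder}
\end{equation}

Equations (\ref{sumrule}) and (\ref{Z}) give $q^4s\,[s+\tau/(s+\tau)^2]\le cZ$. The bracket is at least $\tau^{1/3}/4$, as one sees by treating $s\ge\tau^{1/3}$ and $s<\tau^{1/3}$ separately. Hence $\tau^3q^4s\le c\tau^{8/3}Z$. Since also $\Theta+s^2\le Z$, there is a constant $c_0$ such that
\begin{equation}
|W-W_{NS}|\le c_0\tau^{4/3}Z .
\label{key}
\end{equation}

Let $\delta=3c_0\tau^{4/3}$, take $\tau$ so small that $\delta\le\frac12$, and set $s_\pm=\sigma_{NS}\exp(\pm\delta)$. Equation (\ref{Z}) shows that $|\partial\ln Z/\partial\ln s|\le2$. Integrating $Z$ with respect to $\ln s$ from $\sigma_{NS}$ to $s_\pm$, we obtain
\[
\pm\left[W_{NS}(s_\pm)-1\right]\ge\delta\exp(-2\delta)Z(s_\pm)>c_0\tau^{4/3}Z(s_\pm).
\]
By Eq.~(\ref{key}), $W(s_-)<1<W(s_+)$. Therefore $|\ln(\sigma/\sigma_{NS})|\le3c_0\tau^{4/3}$ for all $0<q<1$.

\subsection{Three regimes}

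It remains to find $\sigma_{NS}$ as $\tau\to0$ at fixed $q$. By Eqs.~(\ref{sumrule}) and (\ref{NS}), for fixed $x>0$,
\begin{align*}
W_{NS}(x,q)&\to x^2+\tfrac53C^2q^2,\\
\tau^{-2/3}\big[W_{NS}(\tau^{1/3}x,q_E)-\omega_J^2\big]&\to x^2-\frac{q_E^4}x\sum_j\alpha_j\lambda_j,\\
W_{NS}(\tau q^2x,q)&\to q^2\Big[C_*^2+\sum_j\frac{\alpha_jx}{x+\lambda_j}\Big].
\end{align*}
Each limit is strictly increasing in $x$, so the corresponding roots converge. With Section 5.2 this proves the following statement.

\begin{result}
Assume {\rm(A)} and {\rm(B)}. There are $c,\kappa>0$, depending only on $L$, the masses and the mass fractions, such that for $\mathrm{Kn}\le\kappa$
\begin{equation}
\sup_{0<q<q_*}\left|\frac{\sigma(q)}{\sigma_{NS}(q)}-1\right|\le c\,\mathrm{Kn}^{4/3}.
\label{uniform}
\end{equation}
As $\tau\to0$ at fixed $q$,
\begin{equation}
\sigma(q)\sim
\begin{cases}
\big(\omega_J^2-\frac53C^2q^2\big)^{1/2}, & 0<q<q_E,\\[3pt]
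\big(\tau q_E^4\sum_j\alpha_j\lambda_j\big)^{1/3}, & q=q_E,\\[3pt]
\tau q^2x(q), & q_E<q<q_*,
\end{cases}
\label{regimes}
\end{equation}
where $x(q)$ is the positive root of $\sum_j\alpha_jx/(x+\lambda_j)=\omega_J^2/q^2-C_*^2$.
\end{result}

The first line of Eq.~(\ref{regimes}) is the growth rate of Ref.~\cite{SS}. For the BGK model used there, the coefficient in the second line is
\[
\sum_j\alpha_j\lambda_j=\frac{\|(1-P)va\|^2}{\rho_0}=\frac{35}9\sum_iy_{[i]}C_{[i]}^4-\frac{25}9C^4 .
\]

The exponent $4/3$ in Eq.~(\ref{uniform}) cannot be improved. Consider the BGK model for one species at $q=q_E$, in the units of Section 5.2. Then $\chi=v^2-\frac13|\vec v|^2$ and $\psi\equiv(1-P)va=\frac13v(|\vec v|^2-5)$, so that $\|\psi\|^2=\frac{10}9$ and $\ip{v\chi}\psi=\frac89$. At $s=\sigma$ we have $\sigma^3\sim\frac{10}9\tau q^4$, $Z\sim3\sigma^2$ and $\eta_0\sim-\tau q^2\psi/\sigma$. Equation (\ref{remainder}) gives
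\[
W-W_{NS}=\Gamma(\eta_0)+O(\tau^{8/3})\sim\left(\tfrac{10}9-\tfrac{16}9\right)\tau^2q^4 .
\]
By the mean value theorem, $\sigma/\sigma_{NS}-1\sim\frac23\tau^2q^4/(3\sigma^2)\sim\tau\sigma/5$, which is exactly of order $\tau^{4/3}$.

\section{Final Remarks}

The Euler and kinetic criteria differ because two limits do not commute. If $\tau\to0$ first and then $s\to0$, the function $W/q^2$ tends to $\frac53C^2$. In the opposite order it tends to $C_*^2$, by Eq.~(\ref{static}). A marginal mode evolves so slowly that conduction and diffusion always have time to act. The wavenumber $q_E$ of Ref.~\cite{SS} keeps a precise meaning: it separates collapse on the free-fall time $\omega_J^{-1}$ from growth on the diffusive time $(\omega_J\mathrm{Kn})^{-1}$. In a dense cloud the second time may exceed the lifetime of the cloud, and $q_E$ is then the relevant scale.

With the convention $M=\rho_0(2\pi/q)^3$, the critical mass of the mixture is
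\begin{equation}
M_*=\frac{\pi^{3/2}C_*^3}{G^{3/2}\rho_0^{1/2}} .
\end{equation}
For two species, the mass $M_E$ that corresponds to $q_E$ exceeds it by the factor
\begin{equation}
\frac{M_E}{M_*}=\left[\frac53\left(1+y_{[1]}y_{[2]}\frac{(m_{[1]}-m_{[2]})^2}{m_{[1]}m_{[2]}}\right)\right]^{3/2}.
\end{equation}
The factor $5/3$ is due to heat conduction, and the rest to the segregation described by Eq.~(\ref{segr}). For atomic hydrogen with $25\%$ helium by mass the ratio is about $3.6$. At fixed mass fractions it grows without bound with the ratio of the molecular masses.

The proof of Result 1 used only two of the conservation laws, $Le=0$ and $Lw=0$. It therefore applies, with the same product (\ref{product}), to several groups of species that have different temperatures and interact with one another only through gravity. An example is a collisional gas together with collisionless Maxwellian dark matter.

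All the statements above concern linear perturbations of a static uniform medium of monatomic species. Collision operators without angular cutoff, an expanding background and the nonlinear evolution in the band $q_E<q<q_*$ are not treated here.

\end{document}
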